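\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\limone}{{\varprojlim}^1}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{On groups of minimal topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group of finite cohomological dimension whose topological complexity equals that dimension is abelian, together with the sequential version of this statement. It follows that the Iwase--Sakai conjecture holds for aspherical complexes. The proof extends the method of disjoint conjugates to subgroups whose conjugates meet in infinite index.
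\end{abstract}

\maketitle

\section{Introduction}

The topological complexity of an aspherical space depends only on its fundamental group $G$, and Farber has asked for a description of this number in algebraic terms \cite{Farber}. It lies between the cohomological dimension $\cd(G)$ and $2\,\cd(G)$, and every value in this range occurs \cite{Rudyak2}. This paper is about the bottom of the range. For $G$ of finite cohomological dimension, consider three statements.
\begin{itemize}
\item {\bf Commutativity.} The group $G$ is abelian.
\item {\bf Minimality.} We have $\TC(G)=\cd(G)$.
\item {\bf Monoidality.} Nothing is lost by requiring a robot that is already at its destination to stay there. That is, $\TC(G)$ equals the monoidal topological complexity $\TC^M(G)$.
\end{itemize}
The first implies the second, because $BG$ is then a topological group \cite{LS}. To my knowledge, the converse has remained open, even for fundamental groups of closed aspherical manifolds.\footnote{I remember seeing this converse attributed to Mark Grant as a conjecture, but I cannot give a printed source.} The third is the aspherical case of the conjecture of Iwase--Sakai that $\TC^M(X)=\TC(X)$ for every locally finite simplicial complex $X$ \cite{IS}, which is still recorded as open in \cite{GJ}. Dranishnikov proved the equality when $\TC(X)>\dim X$ \cite{Dr1}, so the difficulty in the aspherical case comes from groups of minimal complexity.

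We determine these groups, with no hypothesis of finite generation. The result applies equally to the sequential topological complexity $\TC_r$, whose standard lower bound is $\cd(G^{r-1})$.

\begin{theorem}\label{thm:abelian}
Let $G$ be a group of finite cohomological dimension, and fix $r\geq2$. Then
\[\TC_r(G)=\cd(G^{r-1})\]
if and only if $G$ is abelian.
\end{theorem}

For example, a closed aspherical $n$-manifold has topological complexity at least $n+1$ unless it is homotopy equivalent to a torus. For groups in general no larger gap exists, since $\TC(\Z^n*\Z)=n+1$ \cite{CP}.

\begin{theorem}\label{thm:monoidal}
If $X$ is an aspherical, locally finite simplicial complex, then $\TC^M(X)=\TC(X)$.
\end{theorem}

Both results rest on a pair of lower bounds. For $H\leq G$, let $K_H\leq G$ be the subgroup of elements that commute with some subgroup of finite index in $H$.

\begin{theorem}\label{thm:bound}
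Let $G$ be a group of finite cohomological dimension and $H\leq G$ a finitely generated subgroup. Fix $r\geq2$.
\begin{enumerate}
\item If every conjugate of the subgroup $L\leq G$ meets $H$ in a subgroup of infinite index in $H$, then $\TC_r(G)>\cd(L^{r-1})$.
\item Set $d=\cd(G^{r-1})$. If the restriction $H^d(G^{r-1};A)\to H^d(K_H^{r-1};A)$ fails to be injective for some module $A$, then $\TC_r(G)>d$.
\end{enumerate}
\end{theorem}

\subsection{Relation to other work}
Two subgroups $H_0,H_1\leq G$ have \emph{disjoint conjugates} if every conjugate of one meets the other trivially. Grant--Lupton--Oprea \cite{GLO2} and Farber--Oprea \cite{FO} showed that this condition implies $\TC_r(G)\geq\cd(H_0\times H_1\times G^{r-2})$. Knudsen's work on graph braid groups \cite{Knudsen} shows how to use this bound when the cohomology ring is out of reach. He maps tori into the group and separates them by ``detection'' homomorphisms out of it, and it is enough for such a homomorphism to be injective on one subgroup and trivial on the other \cite[Cor.~5.4]{Knudsen}.

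Our bounds resemble this criterion, which is too weak for our purposes. In a Poincar\'e duality group, a subgroup of full dimension has finite index \cite{Strebel}, so it meets every nontrivial subgroup. For the Klein bottle group, disjoint conjugates give only $\TC\geq2$. Part (1) of Theorem \ref{thm:bound} replaces trivial intersection by infinite index, so that a detection homomorphism need only have infinite image on $H$. Part (2) lets a finite quotient do the detecting. We apply it in the end to a torus of maximal rank and the holonomy homomorphism.

Instances of Theorem \ref{thm:abelian} follow from known calculations, such as those for free groups \cite{GLO1}, right-angled Artin groups \cite{CP}, and hyperbolic groups \cite{Dr2}. The closest general result that I know is the inequality
\[\TC_r(G)\geq r\,\cd(G)-\max_{g\neq1}\cd(C_G(g))\]
for groups with a finite classifying space \cite{FM,EFMO}. It gives no more than the standard bound as soon as a single centralizer has full dimension. From \cite{FM} we borrow the idea of studying powers of the canonical class by sorting tuples of group elements into conjugacy classes. The obstruction argument deducing Theorem \ref{thm:monoidal} from Theorem \ref{thm:abelian} is Dranishnikov's \cite{Dr1}, and its abelian case is known \cite{Dr1,CGV}.

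\subsection{Future directions} Three problems are left untouched.
\begin{itemize}
\item {\bf The next value.} Which groups satisfy $\TC(G)=\cd(G)+1$?
\item {\bf Other spaces.} Our methods do not settle the Iwase--Sakai conjecture for spaces that are not aspherical.
\item {\bf Distributional complexity.} The disjoint conjugates bound also holds for distributional topological complexity \cite{JK}. Does Theorem \ref{thm:abelian}?
\end{itemize}

\subsection{Conventions and notation}
Topological complexity is normalized to vanish on a point, and $\TC=\TC_2$. Invariants of a group are those of its classifying space. We use the standard facts that $\cat(BG)=\cd(G)$ \cite{EG,DR} and that $\TC_r(G)\geq\cd(G^{r-1})$, with equality for abelian $G$ \cite{BGRT,LS}.

Tensor products and $\Hom$ are over $\Z$ and carry diagonal actions. We write $\Z\Omega$ for the free abelian group on a set $\Omega$. Our reference for group cohomology is \cite{Brown}. Recall that a group of finite cohomological dimension $d$ is torsion-free, that its abelian subgroups have rank at most $d$, and that its cohomology in degree $d$ is nonzero with coefficients in some free module.

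\section{Canonical classes}

\begin{definition}
Let $\Pi$ be a group and $\Omega$ a nonempty $\Pi$-set. The \emph{canonical class} $v_\Omega\in H^1(\Pi;I_\Omega)$ is the image of $1\in H^0(\Pi;\Z)$ under the connecting homomorphism of the augmentation sequence
\[0\to I_\Omega\to\Z\Omega\to\Z\to0.\]
\end{definition}

This class is natural for equivariant maps and for restriction to subgroups, and it vanishes when $\Omega$ has a fixed point. The second claim below is the universality of the Berstein--Schwarz class \cite{Schwarz,DR}.

\begin{lemma}\label{lem:canonical}
Let $u\in H^j(\Pi;A)$.
\begin{enumerate}
\item The class $u$ lifts to $H^j(\Pi;\Z\Omega\otimes A)$ if and only if $v_\Omega\cup u=0$.
\item If $\Pi$ acts freely on $\Omega$, then $u=f_*(v_\Omega^j)$ for some module map $f:I_\Omega^{\otimes j}\to A$. In particular, $v_\Omega^d\neq0$ if $d=\cd(\Pi)<\infty$.
\end{enumerate}
\end{lemma}
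\begin{proof}
The augmentation sequence remains exact after tensoring with $A$, and the resulting connecting homomorphism is multiplication by $v_\Omega$. This proves (1). Under the hypothesis of (2), the modules $\Z\Omega\otimes I_\Omega^{\otimes i}$ are free, and they splice to a resolution of $\Z$ with $j$th syzygy $I_\Omega^{\otimes j}$. Every cocycle of degree $j$ factors through this syzygy, whose identity map represents $\pm v_\Omega^j$.
\end{proof}

\begin{definition}
Suppose that $d=\cd(\Pi)<\infty$. A subgroup $L\leq\Pi$ is \emph{dominant} if the restriction $H^d(\Pi;A)\to H^d(L;A)$ is injective for every $\Pi$-module $A$.
\end{definition}

A dominant subgroup has cohomological dimension $d$. Dominance can be read off from the quotient $\Pi/L$.

\begin{lemma}\label{lem:dominant}
Suppose that $1\leq d=\cd(\Pi)<\infty$, and let $\Omega$ be a nonempty free $\Pi$-set. If $v_{\Pi/L}\cup v_\Omega^{d-1}=0$, then $L$ is dominant.
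\end{lemma}
\begin{proof}
Write $J=I_{\Pi/L}$ and $B=\Hom(J,A)$, and consider the exact sequence
\[0\to A\to\Hom(\Z[\Pi/L],A)\to B\to0.\]
By Shapiro's lemma, its first map induces restriction to $L$. We must therefore show that its connecting homomorphism vanishes on $H^{d-1}(\Pi;B)$.

The formula $x\otimes\phi\mapsto\big(y\mapsto\phi(y-x)\big)$, for $x,y\in\Pi/L$, defines a map to this sequence from
\[0\to J\otimes B\to\Z[\Pi/L]\otimes B\to B\to0\]
that is the identity on $B$. Hence the connecting homomorphism factors through $u\mapsto v_{\Pi/L}\cup u$. Writing $u=f_*(v_\Omega^{d-1})$ by Lemma \ref{lem:canonical}(2), we find that $v_{\Pi/L}\cup u=(1\otimes f)_*(v_{\Pi/L}\cup v_\Omega^{d-1})=0$.
\end{proof}

\section{Actions with infinite orbits}

A finitely supported function on an infinite connected graph cannot be a nonzero constant. We need a version of this fact that survives passage to cohomology. Since cohomology need not commute with direct sums, we construct a splitting at the level of modules.

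\begin{lemma}\label{lem:orbits}
Let $M=\bigoplus_{o\in O}M_o$ be a direct sum of $\Pi$-modules. Suppose that a finitely generated group $H$ acts on $M$ by $\Pi$-module automorphisms, permuting the summands according to an action on $O$ all of whose orbits are infinite. Then $H^j(\Pi;M)^H=0$ for every $j$.
\end{lemma}
\begin{proof}
Let $S$ be a finite symmetric generating set of $H$, and define $\partial:M\to M^S$ by $\partial(m)=(sm-m)_{s\in S}$. An invariant cohomology class lies in the kernel of $\partial_*$, so it suffices to find a $\Pi$-linear left inverse to $\partial$.

The Schreier graph of $(O,S)$ is locally finite with infinite components. We claim that one can choose an injective ray starting at each vertex, in such a way that every vertex lies on only finitely many rays. We work in a single component. Fix a base vertex, and let $B_R$ be the finite set of vertices at distance less than $R$ from it. For a vertex $o$, let $R(o)\geq0$ be the largest integer $R$ such that $o$ lies in an infinite component of the complement of $B_R$. By K\"onig's lemma, there is an injective ray from $o$ that avoids $B_{R(o)}$. The complement of $B_R$ has finitely many components, so only finitely many $o$ satisfy $R(o)<R$. The rays from all other vertices avoid $B_R$, which proves the claim.

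Write the ray from $o$ as $o=o_0,o_1,o_2,\ldots$, where $o_n=s_no_{n-1}$ with $s_n\in S$. Set $w_n=s_n\cdots s_1$ and $w_0=1$. For $y=(y_s)\in M^S$, define
\[\rho(y)_o=\sum_{n\geq1}w_n^{-1}\,(y_{s_n})_{o_n}\in M_o.\]
Each sum is finite because the ray is injective. By the claim, only finitely many of the sums are nonzero. Thus $\rho:M^S\to M$ is a well-defined $\Pi$-linear map, and
\[\rho(\partial m)_o=\sum_{n\geq1}\left(w_{n-1}^{-1}m_{o_{n-1}}-w_n^{-1}m_{o_n}\right)=m_o.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:commuting}
If $G$ contains pairwise commuting, finitely generated subgroups $P_1,\ldots,P_m$, none of which is virtually abelian, then $\cd(G)\geq m$.
\end{corollary}
\begin{proof}
Set $C_j=P_1\cdots P_j$. It suffices to show that $H^i(C_j;F)=0$ for $i<j$ and every free $\Z C_j$-module $F$. We use induction on $j$, the case $j=0$ being vacuous.

The module $F$ is free over the normal subgroup $C_{j-1}$. By induction and the Hochschild--Serre spectral sequence, $H^i(C_j;F)=0$ for $i<j-1$, and
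\[H^{j-1}(C_j;F)\cong H^{j-1}(C_{j-1};F)^{P_j}.\]
Since $P_j$ centralizes $C_{j-1}$, it acts on the right-hand group through the coefficients. Decompose each copy of $\Z C_j$ in $F$ according to the cosets of $C_{j-1}$. The group $P_j$ permutes the resulting summands with stabilizer $P_j\cap C_{j-1}$. This subgroup is central in $P_j$, so it has infinite index, and Lemma \ref{lem:orbits} applies.
\end{proof}

\section{Motion planning and conjugates}

We need two facts about motion planning. For the first, write $\hat h=(h,\ldots,h)\in G^{r-1}$ for $h\in G$. Let $\Omega_r$ be the set $G^{r-1}$, with $G^r=G^{r-1}\times G$ acting by
\[(g,h)\cdot x=g\,x\,\hat h^{-1}.\]
The first factor $G^{r-1}$ acts freely, and the diagonal subgroup fixes the identity element.

\begin{theorem}[\cite{CF,EFMO}]\label{thm:canonical}
If $\TC_r(G)\leq d$, then $v_{\Omega_r}^{d+1}=0$.
\end{theorem}

Indeed, $v_{\Omega_r}$ vanishes on the diagonal, hence on each of the $d+1$ open domains of a motion planner.

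For the second fact, let $J_n(X)\to X\times X$ be the $(n+1)$-fold fiberwise join of the path fibration $X^{[0,1]}\to X\times X$. Its fiber is $(n-1)$-connected. Over the diagonal it has a \emph{constant section}, given by the constant paths.

\begin{theorem}[\cite{Schwarz,Dr1,CGV}]\label{thm:join}
Let $X$ be a connected, locally finite simplicial complex. Then $\TC(X)\leq n$ if and only if $J_n(X)\to X\times X$ has a section. Moreover, $\TC^M(X)\leq n$ if and only if it has a section whose restriction to the diagonal is fiberwise homotopic to the constant section.
\end{theorem}

We now name the hypothesis of Theorem \ref{thm:bound}(1).

\begin{definition}
Let $H,L\leq G$. We say that $H$ is \emph{almost disjoint from the conjugates of} $L$ if no subgroup of finite index in $H$ is conjugate into $L$.
\end{definition}

If $H$ is infinite, this condition is weaker than having disjoint conjugates. The counterpart of \cite[Cor.~5.4]{Knudsen} is as follows.

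\begin{lemma}\label{lem:detection}
If there is a homomorphism $\psi:G\to Q$ with $\psi(L)$ trivial and $\psi(H)$ infinite, then $H$ is almost disjoint from the conjugates of $L$.
\end{lemma}
\begin{proof}
Every conjugate of $L$ lies in $\ker\psi$, which meets $H$ in infinite index.
\end{proof}

\section{The virtually abelian calculation}

The main argument will reduce Theorem \ref{thm:abelian} to the following statement.

\begin{proposition}\label{prop:local}
Let $\Pi$ be a group of finite cohomological dimension and $N\leq\Pi$ a normal abelian subgroup of finite index. If $N$ is dominant, then $N=\Pi$.
\end{proposition}

We first reduce to the case of prime index.

\begin{lemma}\label{lem:intermediate}
In the situation of Proposition \ref{prop:local}, if $N\leq\Pi'\leq\Pi$, then $N$ is dominant in $\Pi'$.
\end{lemma}
\begin{proof}
All three groups have the same cohomological dimension $d$. Suppose that $u'\in H^d(\Pi';A)$ restricts to zero on $N$. Let $B=\bigoplus_{x\in\Pi/\Pi'}xA$ be the induced module, which is also the coinduced module. Let $u\in H^d(\Pi;B)$ correspond to $u'$ under Shapiro's lemma. The class
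\[u|_N\in\bigoplus_{x\in\Pi/\Pi'}H^d(N;xA)\]
is invariant under $\Pi$, which permutes the summands transitively. Its component at the identity coset is $u'|_N=0$. Hence $u|_N=0$, so $u=0$ and $u'=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Suppose that $N\neq\Pi$. By Lemma \ref{lem:intermediate}, we may assume that $\Pi=N\langle g\rangle$ and that $N$ has prime index $p$. Let $k$ be the rank of $N$, which is finite.

A finitely generated subgroup $\Gamma\leq\Pi$ of rank $k$ is torsion-free and virtually $\Z^k$, so it is a Poincar\'e duality group of dimension $k$. Its orientation character factors through $\Pi/N\cong\Z/p$ and is therefore trivial modulo $p$. Orienting $N\otimes\mathbb{R}$, we obtain isomorphisms
\[H^k(\Gamma;A)\cong H_0(\Gamma;A)\]
for every $\F_p\Pi$-module $A$. Under these isomorphisms, restriction between two such subgroups becomes the transfer.

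If $\Pi$ is finitely generated, then $\cd(\Pi)=k$. For $A=\F_p$, restriction to $N$ in degree $k$ is multiplication by $p$ on $\F_p$, so $N$ is not dominant.

Suppose then that $\Pi$ is not finitely generated. Being countable, it is a strictly increasing union of finitely generated subgroups $\Pi_i$ of rank $k$ containing $g$. Set $N_i=N\cap\Pi_i$, so that $\Pi_i=N_i\langle g\rangle$. The Milnor sequence shows that $\cd(\Pi)\leq k+1$, and it identifies restriction to $N$ in degree $k+1$ with
\[\limone H_0(\Pi_i;A)\to\limone H_0(N_i;A).\]
It suffices to show that this map is not injective for $A=\F_p[\Pi/\langle g\rangle]$.

For this module, $P_i:=H_0(N_i;A)$ is the permutation module $\F_p[N/N_i]$, on which $g$ acts by conjugation through $\Z/p$. The transition map $P_{i+1}\to P_i$ sends a coset of $N_{i+1}$ to the sum of the cosets of $N_i$ that it contains. An element of $P_i$ in the image of $P_j$ has support of size divisible by $[N_j:N_i]$, so $\varprojlim P_i=0$. The group $H_0(\Pi_i;A)$ is the group of coinvariants $(P_i)_g$, and the transfer is the norm $\nu:(P_i)_g\to P_i$.

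Let $B_i$ be the image of $\nu$, and let $L_i$ be the $\F_p$-vector space spanned by the $g$-fixed cosets of $N_i$. We make $(L_i)$ a tower by sending a fixed coset to the sum of the fixed cosets that it contains. The sum over a free orbit of $\Z/p$ is a norm, and it vanishes in the coinvariants. Consequently, both $\ker\nu$ and $P_i^g/B_i$ are isomorphic to $L_i$ as towers. Since $\varprojlim B_i\subseteq\varprojlim P_i=0$, we have exact sequences
\begin{gather*}
0\to\limone L_i\to\limone(P_i)_g\to\limone B_i\to0,\\
0\to\varprojlim(P_i/B_i)\to\limone B_i\to\limone P_i.
\end{gather*}
If $\limone\nu$ were injective, then $\limone L_i$ would vanish, and so would $\varprojlim L_i\subseteq\varprojlim(P_i/B_i)$.

A tower of countable groups with vanishing $\limone$ satisfies the Mittag-Leffler condition \cite{Gray}. If its limit also vanishes, then its stable images are zero. Thus $L_i\to L_0$ would be zero for large $i$. But the identity coset in $L_i$ maps to an element of $L_0$ in which the identity coset has coefficient $1$. This contradiction completes the proof.
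\end{proof}

\section{Tori and holonomy}

Let $G$ be a group of finite cohomological dimension. By a \emph{maximal torus} in $G$ we mean a subgroup $T\cong\Z^k$ with $k$ as large as possible. Such a subgroup exists because $k\leq\cd(G)$.

\begin{lemma}\label{lem:holonomy}
Suppose that every finitely generated subgroup of $G$ is virtually abelian. If $T$ is a maximal torus, then $K_T$ is a normal abelian subgroup of finite index in $G$.
\end{lemma}
\begin{proof}
Let $P\leq G$ be finitely generated and contain $T$. Then $P$ is a Bieberbach group of dimension $k$, and $T$ has finite index in it. Recall that the translation subgroup of a Bieberbach group is normal and isomorphic to $\Z^k$, and that the quotient, the holonomy group, is finite and acts faithfully on it \cite{Charlap}. It follows that the translation subgroup is the centralizer of each of its subgroups of finite index. It is therefore equal to $P\cap K_T$.

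Every finite subset of $G$ lies in some such $P$, so $K_T$ is abelian and normal. The quotient $G/K_T$ is the directed union of the holonomy groups $P/(P\cap K_T)$. These are finite subgroups of $GL_k(\Z)$, so their orders are bounded by Minkowski's theorem. Hence $G/K_T$ is finite.
\end{proof}

In this situation, the holonomy homomorphism $G\to G/K_T$ plays the role of a detection homomorphism for the torus $T$.

\section{The main result}

Let $\Pi$ and $H$ be groups and $\Omega$ a nonempty $(\Pi\times H)$-set. Call a tuple $(x_0,\ldots,x_d)\in\Omega^{d+1}$ \emph{recurrent} if there is a subgroup $H'\leq H$ of finite index with the following property: for each $h\in H'$, some element $(g,h)\in\Pi\times H$ fixes every $x_i$. Let $R_d\subseteq I_\Omega^{\otimes d}$ be the submodule spanned by the elements
\[(x_1-x_0)\otimes\cdots\otimes(x_d-x_0)\]
with $(x_0,\ldots,x_d)$ recurrent. For $d=0$, the empty product is $1\in\Z$. Everything follows from the next statement.

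\begin{proposition}\label{prop:recurrent}
Suppose that $H$ is finitely generated and that $v_\Omega^{d+1}=0$ in the cohomology of $\Pi\times H$. Then the restriction of $v_\Omega^d$ to $\Pi$ lies in the image of $H^d(\Pi;R_d)$.
\end{proposition}

We defer the proof until we have drawn the consequences.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We take $\Omega=\Omega_r$, viewed as a $(\Pi\times H)$-set for a suitable subgroup $\Pi\leq G^{r-1}$. Set $d=\cd(\Pi)$, and suppose that $\TC_r(G)\leq d$. By Theorem \ref{thm:canonical}, Proposition \ref{prop:recurrent} applies.

For (1), take $\Pi=L^{r-1}$. Suppose that $(x_0,\ldots,x_d)$ is recurrent. Then $x_0\hat hx_0^{-1}\in L^{r-1}$ for all $h$ in a subgroup $H'$ of finite index in $H$. Looking at one coordinate, we see that $H'$ is conjugate into $L$, contrary to hypothesis. Thus $R_d=0$, and $v_\Omega^d$ restricts to zero on $\Pi$. Since $\Pi$ acts freely on $\Omega$, this contradicts Lemma \ref{lem:canonical}(2).

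For (2), take $\Pi=G^{r-1}$ and write $K=K_H^{r-1}$. We must show that $K$ is dominant, and we may assume that $G$ is nontrivial, so that $d\geq1$. If $(g,h)$ fixes both $x_0$ and $x_1$, then $\hat h$ commutes with $x_0^{-1}x_1$. Every recurrent tuple therefore satisfies $x_0K=x_1K$. It follows that the map
\[I_\Omega^{\otimes d}\to I_{\Pi/K}\otimes I_\Omega^{\otimes(d-1)}\]
induced by the $\Pi$-equivariant projection $\Omega=\Pi\to\Pi/K$ annihilates $R_d$. In the cohomology of $\Pi$, this map carries $v_\Omega^d$ to $v_{\Pi/K}\cup v_\Omega^{d-1}$. The latter class is thus zero, and $K$ is dominant by Lemma \ref{lem:dominant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
The abelian case is standard, so suppose that $\TC_r(G)=d=\cd(G^{r-1})$. Let $H$ and $P$ be finitely generated subgroups of $G$. By Theorem \ref{thm:bound}(2), the subgroup $K_H^{r-1}$ is dominant, so it has cohomological dimension $d$. By Theorem \ref{thm:bound}(1), the group $P$ cannot be almost disjoint from the conjugates of $K_H$. Hence some conjugate $P'$ of a subgroup of finite index in $P$ lies in $K_H$. Since $P'$ is finitely generated, it commutes with a single subgroup $H'$ of finite index in $H$.

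We claim that every finitely generated $P\leq G$ is virtually abelian. Suppose that one is not. We show by induction that, for every $m$, there are pairwise commuting, finitely generated subgroups $P_1,\ldots,P_m$, none virtually abelian. For $m=1$, take $P$. Given $m$ such subgroups, apply the previous paragraph with $H=P_1\cdots P_m$. Then
\[P_1\cap H',\ \ldots,\ P_m\cap H',\ P'\]
is a list of $m+1$ such subgroups. Corollary \ref{cor:commuting} now gives $\cd(G)=\infty$, a contradiction. This proves the claim.

Finally, let $T$ be a maximal torus in $G$. By Lemma \ref{lem:holonomy}, the subgroup $K_T^{r-1}$ is normal, abelian, and of finite index in $G^{r-1}$. It is dominant by the first paragraph. Proposition \ref{prop:local} gives $K_T=G$, so $G$ is abelian.
\end{proof}

\begin{remark}
When $G$ is finitely generated, a single detection homomorphism replaces the induction. The subgroup $K_G$ is normal, and $\cd(K_G^{r-1})=d$ by Theorem \ref{thm:bound}(2). Lemma \ref{lem:detection} and Theorem \ref{thm:bound}(1), applied to $G\to G/K_G$, show that $K_G$ has finite index. It is then finitely generated with finite conjugacy classes, so $G$ is virtually abelian.
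\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:monoidal}]
Write $G=\pi_1(X)$ and $n=\TC(X)$. Since $\TC(X)\leq\TC^M(X)$, we may assume that $n$ is finite. Then $\cd(G)\leq n$ is finite as well.

Suppose first that $G$ is not abelian. By Theorem \ref{thm:abelian}, we have $n>\cd(G)\geq1$. Choose a section of $J_n(X)\to X\times X$, and let $F$ denote the fiber, which is $(n-1)$-connected. Over the diagonal, the obstructions to a fiberwise homotopy between this section and the constant section lie in the groups $H^i(X;\pi_i(F))$ for $i\geq n$, with local coefficients. These groups vanish because $X$ is aspherical and $n>\cd(G)$. Theorem \ref{thm:join} gives $\TC^M(X)\leq n$.

Suppose now that $G$ is abelian, so that $n=\cat(X)$. Choose $\mu:X\times X\to X$ inducing $(g,h)\mapsto gh^{-1}$ on fundamental groups. Its restriction to the diagonal is nullhomotopic, so we may take $\mu$ to be constant there. The path fibration is fiber homotopy equivalent to the pullback of the universal cover $\widetilde X$ along $\mu$. Under this equivalence, the constant paths correspond to a single point $\tilde x\in\widetilde X$.

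Since $n=\cat(X)$, the $(n+1)$-fold fiberwise join of $\widetilde X\to X$ has a section. Its fiber is connected, being a point if $n=0$, so we may assume that the section passes through $\tilde x$. Pulling back along $\mu$ gives the section required by Theorem \ref{thm:join}.
\end{proof}

It remains to prove the proposition. We use the following basis.

\begin{lemma}\label{lem:basis}
Let $\Sigma\subseteq\Omega^{d+1}$ be the set of tuples with $x_i\neq x_0$ for $i>0$. The assignment
\[(x_0,\ldots,x_d)\mapsto x_0\otimes(x_1-x_0)\otimes\cdots\otimes(x_d-x_0)\]
is an isomorphism $\Z\Sigma\cong\Z\Omega\otimes I_\Omega^{\otimes d}$ of $(\Pi\times H)$-modules.
\end{lemma}
\begin{proof}
The map is equivariant. For each fixed $x_0$, the elements $x-x_0$ with $x\neq x_0$ form a basis of $I_\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:recurrent}]
By Lemmas \ref{lem:canonical}(1) and \ref{lem:basis}, the class $v_\Omega^d$ lifts to a class $w\in H^d(\Pi\times H;\Z\Sigma)$. Write $\Sigma=\Sigma'\sqcup\Sigma''$, where $\Sigma'$ is the set of recurrent tuples. A tuple is recurrent exactly when its $\Pi$-orbit has only finitely many translates under $H$, so both subsets are invariant under $\Pi\times H$. Let $w=w'+w''$ be the corresponding decomposition.

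The restriction of $w''$ to $\Pi$ lies in $H^d(\Pi;\Z\Sigma'')^H$. As a $\Pi$-module, $\Z\Sigma''$ is a direct sum indexed by the $\Pi$-orbits in $\Sigma''$, and $H$ permutes these with infinite orbits. By Lemma \ref{lem:orbits}, the restriction of $w''$ is zero.

The restriction of $v_\Omega^d$ to $\Pi$ is therefore the image of $w'|_\Pi$ under the map $\Z\Sigma'\to I_\Omega^{\otimes d}$, and this map takes values in $R_d$.
\end{proof}

\end{document}
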